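\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand\E{\mathbb{E}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\C{\mathbb{C}}
\newcommand\p{\mathbb{P}}
\newcommand\GL{\operatorname{GL}}
\newcommand\End{\operatorname{End}}
\newcommand\tr{\operatorname{tr}}
\newcommand\ext{{\textstyle\bigwedge}}

\begin{document}

\title[Optimal moment condition for the spectral radius]{The optimal moment condition in the law of large numbers for the spectral radius}
\author{Claude}
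\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the spectral radius of an i.i.d.\ product of invertible matrices obeys the strong law of large numbers as soon as $\log^+\|g\|$ and $\log^+\log^+\|g^{-1}\|$ are integrable. There is no algebraic hypothesis. The double logarithm cannot be replaced by any function of smaller order, already in dimension two. The weak law needs only the first of the two conditions and holds for singular matrices as well.
\end{abstract}
\maketitle

\section{Introduction}

Let $X_1,X_2,\ldots$ be independent random complex $d\times d$ matrices with a common law $\mu$, and put $L_n=X_n\cdots X_1$. Furstenberg and Kesten \cite{FK} proved that, under the single condition
\begin{equation}\label{FK}
\int\log^+\|g\|\,d\mu(g)<\infty,
\end{equation}
the sequence $\frac1n\log\|L_n\|$ tends almost surely to a constant $\lambda_1(\mu)\in[-\infty,\infty)$, the first Lyapunov exponent.

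This paper is concerned with the same statement for the spectral radius $\rho(L_n)$. For $g\in\GL_d(\C)$ write $N(g)=\max\{\|g\|,\|g^{-1}\|\}$. Aoun and Sert \cite{AS} showed that $\frac1n\log\rho(L_n)\to\lambda_1(\mu)$ almost surely when $\log N$ has a finite second moment, and they asked whether a first moment is enough. Our first result answers this question, and shows that much less is required of the inverse.

\begin{theorem}[Strong law of large numbers]\label{strong}
Let $\mu$ be a probability measure on $\GL_d(\C)$ which satisfies \eqref{FK} and
\begin{equation}\label{loglog}
\int\log^+\log^+\|g^{-1}\|\,d\mu(g)<\infty .
\end{equation}
Then $\frac1n\log\rho(L_n)\to\lambda_1(\mu)$ almost surely.
\end{theorem}

By analogy with the norm, one might expect \eqref{loglog} to be superfluous. This is false: it is the optimal moment condition on the inverse.

\begin{theorem}[Optimality]\label{sharp}
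Let $\Psi:[1,\infty)\to[0,\infty)$ be a non-decreasing function with $\liminf_{t\to\infty}\Psi(t)/\log\log t=0$. There is a strongly irreducible and proximal probability measure $\mu$ on $\{g\in\GL_2(\R):\|g\|\leq1\}$ such that $\int\Psi(\|g^{-1}\|)\,d\mu(g)<\infty$ and, almost surely,
$$
-\infty=\liminf_{n\to\infty}\frac1n\log\rho(L_n)<\limsup_{n\to\infty}\frac1n\log\rho(L_n)=\lambda_1(\mu).
$$
\end{theorem}

The algebraic terms are recalled in \S\ref{sub.background}. For convergence in probability, on the other hand, the hypothesis of Furstenberg and Kesten suffices.

\begin{theorem}[Weak law of large numbers]\label{weak}
Let $\mu$ be a probability measure on the space of all complex $d\times d$ matrices which satisfies \eqref{FK}. Then $\frac1n\log\rho(L_n)\to\lambda_1(\mu)$ in probability.
\end{theorem}

\begin{remark}[The other eigenvalues]\label{others}
Let $\rho_1(g)\geq\cdots\geq\rho_d(g)$ be the moduli of the eigenvalues of $g$. Conditions \eqref{FK} and \eqref{loglog} pass to exterior powers, and $\rho(\ext^kg)=\rho_1(g)\cdots\rho_k(g)$. Hence $\frac1n\log\rho_k(L_n)$ tends to the $k$-th Lyapunov exponent $\lambda_k(\mu)\in[-\infty,\infty)$ for each $k$. The convergence is almost sure in the setting of Theorem \ref{strong}, and in probability in that of Theorem \ref{weak}.
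\end{remark}

If all the limits are required to be finite, we obtain a necessary and sufficient condition, as in Kolmogorov's law for sums.

\begin{corollary}\label{iff}
For any probability measure $\mu$ on $\GL_d(\C)$, the following are equivalent.
\begin{enumerate}
\item[(i)] For each $k$, the sequence $\frac1n\log\rho_k(L_n)$ has almost surely a finite limit.
\item[(ii)] $\int\log N(\pi(g))\,d\mu(g)<\infty$ for every composition factor $\pi$ of the action on $\C^d$ of the group generated by the support of $\mu$.
\end{enumerate}
\end{corollary}

The first strong laws for the spectral radius, due to Guivarc'h \cite{Gui} and Benoist--Quint \cite[Theorem 14.12]{BQ}, assume strong irreducibility and an exponential moment. Besides their strong law, Aoun and Sert \cite{AS} proved a weak law when $\log N$ is integrable. P\'eneau \cite{Pen} then obtained the strong law with $\log N$ integrable for strongly irreducible and proximal measures. For such measures he proves, with $\kappa(g)=\|g\|\,\|g^{-1}\|$, the estimate
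$$
\p\Big(\log\frac{\|L_n\|}{\rho(L_n)}\geq t\Big)\leq C\sum_{k\geq1}e^{-\beta k}\,\p\big(\log\kappa(X_1)>t/k\big).
$$
The case of Theorem \ref{strong} in which $\log N$ is integrable could also be derived from this estimate and the reductions of \S\ref{sub.background}. That route goes no further, since at $t=\epsilon n$ the right-hand side is summable only if $\log\kappa$ is integrable. For stationary ergodic increments, the upper limit of $\frac1n\log\rho(L_n)$ is the Lyapunov exponent \cite{AB,Mor}, but the limit need not exist \cite{AB,AS}; see \cite{MR} for positive results over subshifts of finite type.

Our approach is to compare norm and spectral radius along each trajectory.

\begin{theorem}[Comparison without moments]\label{compare}
Let $\mu$ be a strongly irreducible and proximal probability measure on $\GL_d(\C)$. There is a constant $C$ such that almost surely, for all large $n$,
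$$
0\leq\log\frac{\|L_n\|}{\rho(L_n)}\leq C+\sum_{1\leq i\leq C\log n}\log\kappa(X_i).
$$
\end{theorem}

Only the first $C\log n$ increments appear on the right, and this is the origin of the double logarithm in \eqref{loglog}. When $\log\kappa$ is integrable the bound is $O(\log n)$, which is the matrix counterpart of a theorem of Choi \cite{Choi} on translation lengths in hyperbolic spaces.

To prove Theorem \ref{compare} we place the increments on a circle and look for contracting blocks which are aligned with their neighbours. This idea comes from the pivoting technique of Gou\"ezel \cite{Gou} and Baik--Choi--Kim \cite{BCK}, which P\'eneau \cite{Pen} adapted to matrices. We replace the construction of pivotal times by a union bound over non-crossing pairings, modelled on the familiar count of trivial words in a free group, and we use no result from these papers. The general case is reached through the exterior power at the first Lyapunov gap, as in \cite{AS}, followed by the choice of a composition factor. Theorem \ref{sharp} is proved in Section \ref{sec.example} by successive perturbations with matrices that are almost of rank one.

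\section{Preliminaries}

\subsection{Linear algebra}
The space $V=\C^d$, its dual, its exterior powers and their subquotients carry the natural Hermitian norms, and linear maps carry the operator norm. The singular values of $g\in\End(V)$ are $a_1(g)\geq\cdots\geq a_d(g)$. For $d\geq2$ and $g\neq0$ we set $\gamma(g)=a_2(g)/a_1(g)$. If $v$ is a vector and $f$ a linear form, $vf$ denotes the map $x\mapsto f(x)v$. By the singular value decomposition, when $\|g\|=1$ there are $v$ and $f$ of norm one with
\begin{equation}\label{rankone}
\|g-vf\|=\gamma(g).
\end{equation}

We need two lower bounds for the spectral radius. The first will give the weak law.

\begin{lemma}\label{trace}
If $g,h\in\End(V)$ have norm one, then
$$
d\,\rho(gh)\geq\|gh\|\,\|hg\|-(d+2)\big(\gamma(g)+\gamma(h)\big).
$$
\end{lemma}

\begin{proof}
Let $g_0=vf$ and $h_0=v'f'$ approximate $g$ and $h$ as in \eqref{rankone}. Then
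$$
|\tr(g_0h_0)|=|f(v')|\,|f'(v)|=\|g_0h_0\|\,\|h_0g_0\|.
$$
Both $\|gh-g_0h_0\|$ and $\|hg-h_0g_0\|$ are at most $\epsilon=\gamma(g)+\gamma(h)$. Thus $d\,\rho(gh)\geq|\tr(gh)|\geq\|gh\|\,\|hg\|-2\epsilon-d\epsilon$.
\end{proof}

The second is a cone argument of a classical kind (compare \cite{AMS} and \cite{Pen}). It matters that the constant does not depend on the number of factors.

\begin{lemma}\label{chain}
Let $0<\delta\leq1$ and let $s_i,h_i\in\GL(V)$, for $i\in\Z/t\Z$, satisfy
$$
\gamma(s_i)\leq\delta^2/16,\qquad\|s_{i+1}h_is_i\|\geq\delta\,\|s_{i+1}\|\,\|h_i\|\,\|s_i\|
$$
for every $i$. Then $g=h_ts_t\cdots h_1s_1$ satisfies $\rho(g)\geq2^{-8}\delta^3\|g\|$.
\end{lemma}

\begin{proof}
We may assume that all $s_i$ and $h_i$ have norm one. Put $\beta=\delta/4$ and choose $v_i,f_i$ of norm one with $\|s_i-v_if_i\|\leq\beta^2$. Then $|f_{i+1}(h_iv_i)|\geq4\beta-2\beta^2\geq\frac72\beta$. Consider the cones
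$$
\mathcal C_i(b)=\{x\neq0:|f_i(x)|\geq b\|x\|\}.
$$
If $x\in\mathcal C_i(\beta)$, the vector $y=h_is_ix$ differs from $f_i(x)h_iv_i$ by at most $\beta^2\|x\|\leq\beta|f_i(x)|$. Therefore $|f_{i+1}(y)|\geq\frac52\beta|f_i(x)|$ and $\|y\|\leq\frac54|f_i(x)|$, so that $y\in\mathcal C_{i+1}(2\beta)$. It follows that $g\,\mathcal C_1(\beta)\subset\mathcal C_1(2\beta)$.

Let $\varphi=f_1\circ g$ and let $x\in\mathcal C_1(2\beta)$ be a unit vector. The closed ball with centre $x$ and radius $\beta/2$ lies in $\mathcal C_1(\beta)$. The form $\varphi$ does not vanish on this ball, whence
$$
\|gx\|\geq|\varphi(x)|\geq\tfrac12\beta\|\varphi\|.
$$
Moreover, for $\|e\|\leq\beta/2$ we have $\|g(x\pm e)\|\leq|\varphi(x\pm e)|/(2\beta)\leq\|\varphi\|/\beta$, so $\|ge\|\leq\|\varphi\|/\beta$. This gives $\|g\|\leq2\|\varphi\|/\beta^2$. Hence $\|gx\|\geq\frac14\beta^3\|g\|\,\|x\|$ on the $g$-invariant cone $\mathcal C_1(2\beta)$. Iterating and using Gelfand's formula, we get $\rho(g)\geq\frac14\beta^3\|g\|$.
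\end{proof}

\subsection{Facts about random products}\label{sub.background}
Under \eqref{FK}, the Lyapunov exponents are the almost sure limits $\lambda_k(\mu)=\lim_n\frac1n\log a_k(L_n)\in[-\infty,\infty)$, and
\begin{equation}\label{inf}
\lambda_1(\mu)=\lim_n\frac1n\E\log\|L_n\|=\inf_n\frac1n\E\log\|L_n\|.
\end{equation}
If moreover $\lambda_1(\mu)>\lambda_2(\mu)$, then by Oseledets' theorem the set
$$
V^<=\Big\{v\in V:\limsup_n\frac1n\log\|L_nv\|<\lambda_1(\mu)\Big\}
$$
is almost surely a hyperplane, and $\frac1n\log\|L_nv\|\to\lambda_1(\mu)$ for all $v\notin V^<$. These facts require no hypothesis on the inverses; see \cite[\S1]{Rue}.

In the rest of this section $\mu$ is a probability measure on $\GL(V)$. Let $\Gamma_\mu$ and $G_\mu$ be the semigroup and the group generated by its support. We call $\mu$ \emph{irreducible} if no non-zero proper subspace is $G_\mu$-invariant, and \emph{strongly irreducible} if no such subspace has a finite $G_\mu$-orbit. We call it \emph{proximal} if the closure of $\C\Gamma_\mu$ contains a map of rank one. These properties pass to the image of $\mu$ under $g\mapsto g^*$. The following theorem goes back to Furstenberg and Guivarc'h--Raugi, and involves no moment assumption.

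\begin{theorem}[{\cite[Lemmas 4.5, 4.6 and Proposition 4.7]{BQ}}]\label{GR}
Let $\mu$ be strongly irreducible and proximal, and let $R_n=X_1\cdots X_n$. There is a random line $\xi\subset V$ such that, almost surely, every limit point of $R_n/\|R_n\|$ has image $\xi$. Moreover $\p(\xi\subset W)=0$ for every proper subspace $W$.
\end{theorem}

We shall use it only through the next statement.

\begin{lemma}\label{spread}
Let $d\geq2$ and let $\mu$ be strongly irreducible and proximal. Then $\gamma(L_m)\to0$ in probability. Moreover, for every $\zeta>0$ there are $\delta\in(0,1]$ and $m_0\geq1$ such that
$$
\p\big(|f(L_mv)|<\delta\|L_m\|\big)\leq\zeta
$$
for all $m\geq m_0$, all unit vectors $v$ and all linear forms $f$ of norm one.
\end{lemma}

\begin{proof}
By Theorem \ref{GR}, almost surely $\gamma(R_m)\to0$ and $\|fR_m\|/\|R_m\|\to\|f|_\xi\|$ uniformly over forms $f$ of norm one. Since $\p(f|_\xi=0)=0$ for each such $f$, compactness gives $\sup_f\p(\|f|_\xi\|\leq2t)\to0$ as $t\to0$. As $L_m$ and $R_m$ have the same law, we obtain the first claim, and also a number $t\in(0,1)$ such that
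$$
\sup_f\p\big(\|fL_m\|<t\|L_m\|\big)\leq\zeta/3
$$
for large $m$. Passing to adjoints and decreasing $t$, we have the same bound with $\|L_mv\|$ in place of $\|fL_m\|$. For large $m$ we also have $\p(\gamma(L_m)>t^2/6)\leq\zeta/3$. Finally, \eqref{rankone} shows that $|f(gv)|\geq\|fg\|\,\|gv\|-3\gamma(g)$ when $\|g\|=1$. So $\delta=t^2/2$ works.
\end{proof}

The next two lemmas will remove the algebraic hypotheses. Both are known in closely related forms, see \cite[Lemma 3.6]{FKi} and \cite[Theorem III.6.1]{BL}. We give proofs to make clear that \eqref{FK} is all they need.

\begin{lemma}\label{factor}
Assume \eqref{FK}. Some composition factor $\pi$ of the action of $G_\mu$ on $V$ satisfies $\lambda_1(\pi_*\mu)=\lambda_1(\mu)$.
\end{lemma}

\begin{proof}
By induction it suffices to show that, for an invariant subspace $W$, the number $\lambda_1(\mu)$ is the larger of the top exponents on $W$ and on $V/W$. Clearly it is at least as large as both. Write $g\in G_\mu$ in block triangular form along $W\oplus W^\perp$, and let $g^{(t)}$ be obtained by multiplying the off-diagonal block by $t\in[0,1]$. Then $\|g^{(t)}\|\leq2\|g\|$. For $t>0$ the map $g\mapsto g^{(t)}$ is conjugation by a fixed matrix, so \eqref{inf} gives $\lambda_1(\mu)\leq\frac1n\E\log\|L_n^{(t)}\|$. By Fatou's lemma this inequality persists at $t=0$. Now let $n\to\infty$.
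\end{proof}

\begin{lemma}\label{gap}
Assume \eqref{FK} and $d\geq2$. If $\mu$ is irreducible and $\lambda_1(\mu)>\lambda_2(\mu)$, then $\mu$ is strongly irreducible and proximal.
\end{lemma}

\begin{proof}
Proximality follows from $\gamma(L_n)\to0$. Suppose that some non-zero proper subspace has a finite orbit $\mathcal O$, and choose it of minimal dimension. Distinct members of $\mathcal O$ then intersect trivially, so the angles between them are bounded below. They span $V$, so one of them, say $E$, is not contained in the random hyperplane $V^<$. It is the only one, because for $v,v'\notin V^<$ we have
$$
\frac{\|L_nv\wedge L_nv'\|}{\|L_nv\|\,\|L_nv'\|}\longrightarrow0 .
$$
By uniqueness, $L_nE$ is the subspace attached in the same way to the sequence $(X_{n+i})_{i\geq1}$. Thus $L_nE$ has the law of $E$ and is independent of $X_1,\ldots,X_n$. Since $L_n$ permutes $\mathcal O$, we get
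$$
\max_{F\in\mathcal O}\p(E=F\mid X_1,\ldots,X_n)=\max_{F\in\mathcal O}\p(E=F).
$$
The left-hand side tends to $1$ by martingale convergence. So $E$ is almost surely constant, and then $X_1E=E$ almost surely. This contradicts irreducibility.
\end{proof}

\section{Estimates in the strongly irreducible and proximal case}

Throughout this section $d\geq2$, and $\mu$ is a strongly irreducible and proximal probability measure on $\GL(V)$. No moment is assumed. The matrices
$$
L_jL_nL_j^{-1}=X_j\cdots X_1X_n\cdots X_{j+1}\qquad(0\leq j<n,\quad L_0=\mathrm{Id})
$$
all have the same spectral radius. Our aim is to show that it is comparable to the norm of one of the first few of them.

\begin{proposition}\label{cyclic}
There are $c>0$ and an integer $m\geq1$ such that, for all integers $k\geq1$ and $n\geq(2k+2)m$,
$$
\p\Big(\rho(L_n)\geq c\min_{0\leq j<km}\|L_jL_nL_j^{-1}\|\Big)\geq1-2^{-k}.
$$
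\end{proposition}

Put $\eta=1/60$. Let $\delta_0$ and $m_0$ be given by Lemma \ref{spread} for $\zeta=\eta^2/2$, and set $\delta=\delta_0^2$. Choose $m\geq m_0$ such that $\p(\gamma(L_j)>\delta^2/16)\leq\eta$ for all $j\geq m$. Given $n\geq(2k+2)m$, let $q=\lfloor n/m\rfloor$ and cut the product into independent blocks, $L_n=Y_q\cdots Y_1$, where
$$
Y_i=X_{im}\cdots X_{(i-1)m+1}\quad(1\leq i<q),\qquad Y_q=X_n\cdots X_{(q-1)m+1}.
$$
Each block has at least $m$ factors, so
\begin{equation}\label{single}
\p\big(\gamma(Y_i)>\delta^2/16\big)\leq\eta .
\end{equation}
Fix $h\in\GL(V)$. Apply Lemma \ref{spread} to the direction of a vector $hv$ with $\|hv\|=\|h\|\,\|v\|$, and to that of a form $fh$ with $\|fh\|=\|f\|\,\|h\|$. We find that each of the events $\|Y_ih\|<\delta_0\|Y_i\|\,\|h\|$ and $\|hY_i\|<\delta_0\|h\|\,\|Y_i\|$ has probability at most $\eta^2/2$. Using the first for $Y_j$, and then the second with $Y_jh$ in place of $h$, we obtain
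\begin{equation}\label{pair}
\p\big(\|Y_jhY_i\|<\delta\,\|Y_j\|\,\|h\|\,\|Y_i\|\big)\leq\eta^2\qquad(i\neq j).
\end{equation}

From now on the indices are read in $\Z/q\Z$. An \emph{arc} of length $r\in\{0,\ldots,q\}$ is a sequence $A=(i,i+1,\ldots,i+r-1)$, and we put $Y_A=Y_{i+r-1}\cdots Y_i$, with $Y_\emptyset=\mathrm{Id}$. The \emph{cancelling} arcs are the members of the smallest family of arcs which contains
\begin{itemize}
\item the empty arc, and each arc $(i)$ with $\gamma(Y_i)>\delta^2/16$;
\item each arc which is the concatenation of two cancelling arcs;
\item each arc $(i,A,j)$ such that $A$ is cancelling and
\begin{equation}\label{bad}
\|Y_jY_AY_i\|<\delta\,\|Y_j\|\,\|Y_A\|\,\|Y_i\|.
\end{equation}
\end{itemize}

\begin{lemma}\label{count}
A given arc of length $r$ is cancelling with probability at most $20^{-r}$.
\end{lemma}

\begin{proof}
By induction on the definition, a cancelling arc has a partition into singletons and non-crossing pairs with the following property. Each singleton $i$ satisfies $\gamma(Y_i)>\delta^2/16$, and each pair $i,j$, with $i$ before $j$, satisfies \eqref{bad}, where $A$ is the part of the arc strictly between $i$ and $j$. A partition into singletons and non-crossing pairs is determined by saying which indices are singletons, which open a pair and which close one. So there are at most $3^r$ of them.

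Fix one such partition. Reveal first the blocks at the singletons, and then the blocks at the pairs, in order of increasing distance along the arc. When the turn of a pair $i,j$ comes, the matrix $Y_A$ is already known, because the pairs do not cross, while $Y_i$ and $Y_j$ are independent of everything revealed so far. By \eqref{single} and \eqref{pair}, the partition has the above property with probability at most $\eta^r$. The union bound gives $(3\eta)^r=20^{-r}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cyclic}]
Let $\mathcal G$ be the event that every cancelling arc has length less than $q/2-1$, and that every cancelling arc containing the index $1$ has length less than $k$. Note that $q/2-1\geq k$. There are $r$ arcs of length $r$ containing $1$, and if $r\geq q/2-1$ there are $q\leq2r+2$ arcs of length $r$ in all. By Lemma \ref{count},
$$
1-\p(\mathcal G)\leq\sum_{r\geq k}(3r+2)20^{-r}\leq\sum_{r\geq k}4^{-r}\leq2^{-k}.
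$$

Assume that $\mathcal G$ holds. A non-empty set $I\subset\Z/q\Z$ has $|I|$ \emph{gaps}, namely the arcs, possibly empty, which lie strictly between cyclically consecutive elements of $I$. Call $I$ \emph{admissible} if all its gaps are cancelling and $\gamma(Y_i)\leq\delta^2/16$ for all $i\in I$. The set of all $i$ with $\gamma(Y_i)\leq\delta^2/16$ is non-empty, since $(1,\ldots,q)$ is not cancelling, and it is admissible. An admissible set has at least three elements, as otherwise it would have a gap of length at least $q/2-1$. It also meets $\{1,\ldots,k\}$, as otherwise one gap would contain these $k$ indices.

Take an admissible set $I$ of minimal cardinality. Let $i,j$ be consecutive elements of $I$, and $A$ the gap between them. If \eqref{bad} held, the arc $(i,A,j)$ would be cancelling, and so would its concatenation with the two neighbouring gaps. The non-empty set $I\setminus\{i,j\}$ would then be admissible, against minimality. So \eqref{bad} fails for all consecutive elements of $I$.

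Therefore Lemma \ref{chain} applies, with the blocks indexed by $I$ as the matrices $s_i$ and the products over the gaps as the matrices $h_i$. We start the cycle at an index $i\in I\cap\{1,\ldots,k\}$. The resulting product is $Y_{i-1}\cdots Y_1Y_q\cdots Y_i=L_jL_nL_j^{-1}$, with $j=(i-1)m<km$. This proves the proposition with $c=2^{-8}\delta^3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{compare}]
The case $d=1$ is trivial. For $d\geq2$, use Proposition \ref{cyclic} with $k=\lceil2\log_2n\rceil$. By the Borel--Cantelli lemma, almost surely, for every large $n$ there is $j<m\lceil2\log_2n\rceil$ such that
$$
\|L_n\|\leq\kappa(L_j)\,\|L_jL_nL_j^{-1}\|\leq c^{-1}\kappa(X_1)\cdots\kappa(X_j)\,\rho(L_n).
$$
Since $\kappa\geq1$, the theorem follows on taking logarithms.
\end{proof}

\section{Proof of the laws of large numbers}

Since $\rho(L_n)\leq\|L_n\|$, only lower bounds have to be proved in Theorems \ref{strong} and \ref{weak}. So we may assume that $\lambda:=\lambda_1(\mu)$ is finite. Let $s$ be the largest integer with $\lambda_s(\mu)=\lambda$. If $s=d$, both theorems follow from $\rho(g)\geq a_d(g)$. Assume then that $s<d$. The two largest exponents of $\ext^sL_n$ are
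\begin{equation}\label{wedge}
s\lambda\quad\text{and}\quad(s-1)\lambda+\lambda_{s+1}(\mu)<s\lambda .
\end{equation}
As $\rho(\ext^sg)\leq\rho(g)^s$, it suffices to bound $\frac1n\log\rho(\ext^sL_n)$ from below by $s\lambda-o(1)$.

\begin{proof}[Proof of Theorem \ref{strong}]
By Lemma \ref{factor}, the action of $G_\mu$ on $\ext^sV$ has a composition factor $\pi$ with $\lambda_1(\pi_*\mu)=s\lambda$. The eigenvalues of $\pi(g)$ are among those of $\ext^sg$. Hence it is enough to show that, almost surely,
\begin{equation}\label{goal}
\log\|\pi(L_n)\|-\log\rho(\pi(L_n))=o(n).
\end{equation}
This is obvious if $\pi$ has dimension one. Otherwise, note that $\pi(g)$ is a diagonal block of $\ext^sg$ in a fixed orthonormal basis, so that $a_2(\pi(g))\leq a_2(\ext^sg)$. By \eqref{wedge} we have $\lambda_2(\pi_*\mu)<\lambda_1(\pi_*\mu)$, and by Lemma \ref{gap} the measure $\pi_*\mu$ is strongly irreducible and proximal. Also $\kappa(\pi(g))\leq\kappa(g)^s$. By Theorem \ref{compare}, the left-hand side of \eqref{goal} is almost surely eventually at most
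$$
C+s\sum_{i\leq C\log n}\log\kappa(X_i)
$$
for some constant $C>0$. By \eqref{FK} and \eqref{loglog}, the variable $\log^+\log\kappa(X_1)$ is integrable. The Borel--Cantelli lemma then shows that, almost surely, $\log\kappa(X_i)\leq e^{i/(2C)}$ for all large $i$. So the above sum is $O(\sqrt n)$, and \eqref{goal} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weak}]
Let $k=\lfloor n/2\rfloor$, and put $g=\ext^s(X_n\cdots X_{k+1})$ and $h=\ext^sL_k$. Then $gh=\ext^sL_n$, and $hg$ has the same law as $gh$. Consequently, with $o(n)$ understood in probability, each of
$$
\|gh\|,\qquad\|hg\|,\qquad\|g\|\,\|h\|
$$
equals $e^{ns\lambda+o(n)}$. By \eqref{wedge} there is $a>0$ such that $\gamma(g)+\gamma(h)\leq e^{-an}$ with probability tending to one. Lemma \ref{trace}, applied in $\ext^sV$ to $g/\|g\|$ and $h/\|h\|$, gives $\rho(gh)\geq e^{ns\lambda+o(n)}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{iff}]
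The spectrum of $L_n$ is the union, with multiplicities, of the spectra of the matrices $\pi(L_n)$. Under (ii) each $\pi_*\mu$ has finite Lyapunov exponents, so (i) follows from Theorem \ref{strong} and Remark \ref{others}.

Conversely, assume (i) and write $\hat\rho(g)=\max\{\rho(g),\rho(g^{-1})\}$. Replacing $\mu$ by $\pi_*\mu$, we may suppose that $\mu$ is irreducible and that $Q:=\sup_n\frac1n\log\hat\rho(L_n)$ is almost surely finite. We must show that $\log N$ is integrable.

By Burnside's theorem, both $\Gamma_\mu$ and $\Gamma_\mu^{-1}$ span $\End(V)$. Thus for each $h\in\End(V)$ of norm one there are $g,g'\in\Gamma_\mu$ with $\tr(gh)\neq0$ and $\tr(hg'^{-1})\neq0$. By continuity and compactness of the unit sphere, there are $c\in(0,1)$ and $J\geq1$ such that
\begin{equation}\label{burnside}
\p\Big(\max_{1\leq j\leq J}\hat\rho(L_jh)\geq cN(h)\Big)\geq c\qquad\text{for all }h\in\GL(V).
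\end{equation}
Suppose that $\E\log N(X_1)=\infty$. Then $\limsup_n\frac1n\log N(X_n)=\infty$ almost surely. Since $N(X_n)\leq N(L_n)N(L_{n-1})$, the stopping time $\sigma=\inf\{n\geq1:\log N(L_n)\geq Kn\}$ is almost surely finite for every $K>-\log c$. By \eqref{burnside} and the Markov property at $\sigma$, with probability at least $c$ we have
$$
Q\geq\frac{K\sigma+\log c}{\sigma+J}\geq\frac{K+\log c}{1+J}.
$$
Letting $K\to\infty$ gives $\p(Q=\infty)\geq c$, a contradiction.
\end{proof}

\section{Failure of the strong law below the double logarithm}\label{sec.example}

It remains to prove Theorem \ref{sharp}. Let $\mathcal M$ be the set of finitely supported probability measures on $\GL_2(\R)$ which are strongly irreducible and proximal on $\C^2$, and whose atoms have algebraic entries and norm at most one. The example is obtained by iterating the following perturbation.

\begin{proposition}\label{step}
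Let $\mu\in\mathcal M$, $0<\eta<1$ and $K\geq1$. There is $B>0$ with the following property. For every sufficiently large integer $T$, putting $p=B/\log\log T$, one can find a probability measure $\nu$ on $\{g:\|g\|=1,\ \|g^{-1}\|=T\}$ such that $\mu'=(1-p)\mu+p\nu$ belongs to $\mathcal M$ and
\begin{enumerate}
\item[(a)] $\lambda_1(\mu')\geq\lambda_1(\mu)-\eta$;
\item[(b)] with probability at least $1-\eta$, the random walk with law $\mu'$ satisfies $\rho(L_n)\leq e^{-Kn}$ for some $1\leq n\leq\log T$.
\end{enumerate}
\end{proposition}

The new matrices will be almost of rank one. The norm drops when the word separating two of them sends the image of one to the kernel of the next. The spectral radius also drops when this happens for the word obtained by joining the end of $L_n$ to its beginning. Each new matrix that occurs in the sequence has one opportunity to cause the first event, but many opportunities to cause the second, one at each of the following times $n$.

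\subsection{The perturbation}
Let $S$ be the support of $\mu$; irreducibility implies $|S|\geq2$. By a \emph{word} we mean a finite sequence in $S$, which we also regard as a matrix by multiplying its letters from right to left. The length of a word $w$ is $|w|$. Set
$$
B=5\log|S|\,\log(3/\eta),\quad H=\log T,\quad\ell=\Big\lfloor\frac{\log H}{2\log|S|}\Big\rfloor,\quad q=\frac{\eta}{16pH}.
$$
All limits below are taken as $T\to\infty$. We have $p\to0$, $q\to0$, $\ell\to\infty$ and $p\ell\to B/(2\log|S|)$. So, for large $T$,
\begin{equation}\label{param}
p\ell\leq B,\qquad e^{-p\ell/2}\leq\eta/3,\qquad e^{-p\sqrt H}\leq q.
\end{equation}

Let $f(x)=x_1$ be the first coordinate on $\R^2$. For a unit vector $y\in\R^2$, let $y^\perp$ be its rotation by a right angle, and define
$$
g_y(x)=x_1\,y+T^{-1}x_2\,y^\perp .
$$
Then $\|g_y\|=1$, $\|g_y^{-1}\|=T$ and $\|g_y-yf\|=1/T$.

Let $Z$ consist of one unit vector on each of the distinct lines $w^{-1}(\ker f)$, where $|w|\leq\ell$. Then $|Z|\leq2|S|^\ell\leq2\sqrt H$, so $q|Z|\to0$. Fix, independently of $T$, a real algebraic number $\alpha$ outside the field generated by the entries of the elements of $S$. Let $y_*$ be a unit vector proportional to $(1,\alpha)$. Then $f(wy_*)\neq0$ for every word $w$.

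Let $y$ be a random vector which takes each value in $Z$ with probability $q$, and the value $y_*$ otherwise. We let $\nu$ be the law of $g_y$. The matrices $g_y$ have algebraic entries and the support of $\mu'$ contains $S$, so $\mu'\in\mathcal M$. Since a line contains at most one element of $Z$,
\begin{equation}\label{one}
\p\big(f(wy)=0\big)\leq q\qquad\text{for every word }w.
\end{equation}

There is a constant $C\geq1$, independent of $T$, such that for every word $w$ and every $z\in Z\cup\{y_*\}$,
\begin{equation}\label{liouville}
\|w^{-1}\|\leq e^{C|w|},\qquad f(wz)\neq0\ \Longrightarrow\ |f(wz)|\geq2e^{-C(|w|+\ell)}.
\end{equation}
The second assertion is Liouville's inequality. Indeed, $z=\pm\tilde z/\|\tilde z\|$, where $\tilde z=(1,\alpha)$ or $\tilde z=w_1^{-1}(0,1)$ with $|w_1|\leq\ell$; in both cases $\|\tilde z\|\leq e^{O(\ell)}$. For a fixed integer $D\geq1$, the number $D^{|w|+\ell}f(w\tilde z)$ is an algebraic integer in a fixed number field, and all its conjugates have modulus at most $e^{O(|w|+\ell)}$. If it is non-zero, the product of these moduli is at least one.

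We realize the walk with law $\mu'$ by tossing a coin at each step to choose between $\mu$ and $\nu$. If $n_i$ is the $i$-th time at which $\nu$ is chosen, then
$$
L_{n_i}=g_{y_i}W_i\cdots g_{y_1}W_1,\qquad n_i=(\tau_1+1)+\cdots+(\tau_i+1),
$$
where $W_i$ is a word of length $\tau_i$. The words $W_i$ and the vectors $y_i$ are all independent, and $y_i$ has the law of $y$. We have $\p(\tau_i=j)=p(1-p)^j$ for $j\geq0$, and given $\tau_i$ the letters of $W_i$ are independent with law $\mu$. In particular,
\begin{equation}\label{geom}
\E(\tau_i+1)=1/p,\qquad\E\tau_i^2\leq2/p^2,\qquad\p(\tau_i>t)\leq e^{-pt}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{step}(a)]
Choose $\zeta\in(0,1/8]$ with $C(2+B)\sqrt{2\zeta}\leq\eta/4$, and let $\delta,m_0$ be given by Lemma \ref{spread} for $\mu$ and $\zeta$. These numbers do not depend on $T$. Put $u_0=y_0=y_*$ and, for $i\geq1$,
$$
u_i=\frac{L_{n_i}u_0}{\|L_{n_i}u_0\|},\qquad b_i=|f(W_iu_{i-1})|.
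$$
Let $\mathcal F_i$ be the $\sigma$-algebra generated by $W_1,y_1,\ldots,W_i,y_i$. Define events in $\mathcal F_i$ by $E_0=\emptyset$ and
$$
D_i=\{b_i<\delta\|W_i\|\},\qquad E_i=\{\tau_i>\sqrt H\}\cup\{b_i<e^{-C(\tau_i+\ell)}\}.
$$
For large $T$, Lemma \ref{spread} gives
\begin{equation}\label{Di}
\p(D_i\mid\mathcal F_{i-1})\leq\zeta+pm_0\leq2\zeta .
\end{equation}
We claim that, for large $T$ and all $i$,
\begin{equation}\label{Ei}
\p(E_i)\leq4q .
\end{equation}

First, $\delta\|W_i\|\geq e^{-C\ell}e^{-C\tau_i}$ for large $T$, so that $E_i\subset D_i\cup\{\tau_i>\sqrt H\}$. By \eqref{param}, \eqref{geom} and \eqref{Di}, we get $\p(E_i\mid\mathcal F_{i-1})\leq2\zeta+q\leq\frac12$.

Next, take $T$ so large that $C(\sqrt H+\ell)\leq H/4$, and suppose that $E_{i-1}$ does not occur. Then $u_{i-1}$ is within $e^{-3H/4}$ of $\pm y_{i-1}$. This is trivial for $i=1$. For $i\geq2$, the vector $g_{y_{i-1}}W_{i-1}u_{i-2}$ has a component of size $b_{i-1}\geq e^{-H/4}$ along $y_{i-1}$ and an orthogonal component of size at most $e^{-H}$, which gives the assertion. If in addition $\tau_i\leq\sqrt H$ and $f(W_iy_{i-1})\neq0$, then \eqref{liouville} and $\|W_i\|\leq1$ yield
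$$
b_i\geq2e^{-C(\tau_i+\ell)}-e^{-3H/4}\geq e^{-C(\tau_i+\ell)},
$$
and $E_i$ does not occur. By \eqref{one} it follows that $\p(E_i\setminus E_{i-1})\leq2q$. Altogether $\p(E_i)\leq\frac12\p(E_{i-1})+2q$, and \eqref{Ei} follows by induction.

We now estimate the loss $c_i=\log\|W_i\|-\log\|g_{y_i}W_iu_{i-1}\|$. We have
$$
\|g_{y_i}W_iu_{i-1}\|\geq\max\{b_i,\ e^{-H-C\tau_i}\}.
$$
Hence $c_i\leq\log(1/\delta)$ outside $D_i$, and $c_i\leq C(\tau_i+\ell)$ outside $E_i$, while $c_i\leq H+C\tau_i$ everywhere. Thus
$$
c_i\leq\log(1/\delta)+C(\tau_i+\ell)\mathbf 1_{D_i}+H\mathbf 1_{E_i}.
$$
By the Cauchy--Schwarz inequality, \eqref{param}, \eqref{geom}, \eqref{Di} and \eqref{Ei}, for large $T$ and all $i$,
$$
p\,\E c_i\leq p\log(1/\delta)+C(2+B)\sqrt{2\zeta}+4pqH\leq\eta .
$$
By \eqref{inf} and $\lambda_1(\mu)\leq0$, we also have $\E\log\|W_i\|\geq\lambda_1(\mu)\,\E\tau_i\geq\lambda_1(\mu)/p$. Therefore
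$$
\E\log\|L_{n_i}\|\geq\E\log\|L_{n_i}u_0\|=\sum_{j=1}^i\E\big(\log\|W_j\|-c_j\big)\geq\frac ip\big(\lambda_1(\mu)-\eta\big).
$$
The matrices $g_{y_i}W_i$ are i.i.d.\ of norm at most one. Their first Lyapunov exponent is $\lambda_1(\mu')/p$, because $n_i/i\to1/p$ almost surely. Applying \eqref{inf} to them, we obtain (a).
\end{proof}

\begin{proof}[Proof of Proposition \ref{step}(b)]
Let $W_i^{(j)}$ be the product of the first $j$ letters of $W_i$, in the order of time. Say that $i\geq1$ is \emph{closing} if
$$
f\big(W_1W_{i+1}^{(j)}\,y_i\big)=0\quad\text{for some }0\leq j\leq\tau_{i+1}.
$$
In that case put $n=n_i+j<n_{i+1}$. The product $L_n^2$ contains the consecutive factors $g_{y_1}W_1W_{i+1}^{(j)}g_{y_i}$. This expression vanishes when $g_{y_1}$ and $g_{y_i}$ are replaced by $y_1f$ and $y_if$, so its norm is at most $2/T$. All the other factors have norm at most one. Hence, for large $T$,
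\begin{equation}\label{drop}
\rho(L_n)\leq\|L_n^2\|^{1/2}\leq\sqrt{2/T}\leq e^{-H/3}.
\end{equation}

Choose an integer $M$ with $\exp(-M\eta^2/(600K))\leq\eta/3$. By Lemma \ref{spread} there is $r\geq1$ such that, for every $j\geq r$, a product of $j$ independent matrices with law $\mu$ fixes any given line with probability at most $M^{-2}$. Neither $M$ nor $r$ depends on $T$. For large $T$ we have $Mr\leq\ell/2$ and $\p(\tau_{i+1}\geq Mr)\geq\frac12$.

Condition on the word $W_1$, and suppose that $\tau_1\leq\ell/2$. By \eqref{param} and \eqref{geom}, this excludes an event of probability at most $\eta/3$. Let $x$ be the line $W_1^{-1}(\ker f)$. Given $\tau_{i+1}\geq Mr$, consider the $M$ lines
$$
\big(W_{i+1}^{(j)}\big)^{-1}x,\qquad j=r,2r,\ldots,Mr.
$$
Two of them coincide only if the product of the letters between the two corresponding times fixes $x$. So they are pairwise distinct with probability at least $\frac12$. Each of them contains an element of $Z$, since $\tau_1+Mr\leq\ell$, and $i$ is closing if $y_i$ lies on one of them. Thus $i$ is closing with conditional probability at least $Mq/4$. Given $W_1$, whether $i$ is closing depends only on $(y_i,W_{i+1})$, so these events are conditionally independent.

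Let $I=\lfloor\eta pH/(9K)\rfloor$. Then $(I-1)q\to\eta^2/(144K)$. For large $T$, the conditional probability that no $i\leq I-1$ is closing is therefore at most
$$
\exp\big(-(I-1)Mq/4\big)\leq\eta/3 .
$$
By Markov's inequality and \eqref{geom}, we also have $\p(n_I>H/(3K))\leq\eta/3$. So, with probability at least $1-\eta$, inequality \eqref{drop} holds for some $1\leq n\leq H/(3K)$. For this $n$ we have $\rho(L_n)\leq e^{-Kn}$.
\end{proof}

\subsection{Passage to the limit}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $\mu_0$ be the uniform measure on the two matrices
$$
\frac12\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad\frac12\begin{pmatrix}1&0\\1&1\end{pmatrix}.
$$
For each of them, the only line with a finite orbit is its eigenline, and the two eigenlines differ. Their normalized powers tend to maps of rank one. Hence $\mu_0\in\mathcal M$.

Put $T_0=3$. For $k\geq1$, apply Proposition \ref{step} to $\mu_{k-1}$ with $\eta=2^{-k}$ and $K=k$. This gives $\mu_k=(1-p_k)\mu_{k-1}+p_k\nu_k\in\mathcal M$, with $p_k=B_k/\log\log T_k$. The constant $B_k$ does not depend on $T_k$, and by monotonicity $\Psi(T)/\log\log T$ has lower limit $0$ along the integers. So we can choose $T_k>T_{k-1}$ such that
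$$
p_k\Psi(T_k)\leq2^{-k},\qquad p_k\log T_{k-1}\leq2^{-k}.
$$
The measures $\mu_k$ then converge in total variation to a probability measure $\mu$ on $\{g\in\GL_2(\R):\|g\|\leq1\}$, and
\begin{equation}\label{tv}
\sup_A|\mu(A)-\mu_k(A)|\leq\sum_{j>k}p_j\leq\frac{2^{-k}}{\log T_k}.
\end{equation}
Since $\mu\geq\prod_k(1-p_k)\,\mu_0$ and the product is positive, $\mu$ is strongly irreducible and proximal. Since $\mu\leq\mu_0+\sum_kp_k\nu_k$, the function $\Psi(\|g^{-1}\|)$ is $\mu$-integrable.

By (a), $\lambda_1(\mu_k)\geq\lambda_1(\mu_0)-1$ for all $k$. For fixed $n$ and $R>0$, \eqref{tv} and \eqref{inf} give
$$
\E_\mu\max\{\log\|L_n\|,-R\}=\lim_k\E_{\mu_k}\max\{\log\|L_n\|,-R\}\geq n\big(\lambda_1(\mu_0)-1\big).
$$
Letting $R\to\infty$ and then $n\to\infty$, we get $\lambda_1(\mu)\geq\lambda_1(\mu_0)-1>-\infty$. By Theorem \ref{weak}, a subsequence of $\frac1n\log\rho(L_n)$ tends almost surely to $\lambda_1(\mu)$. As $\rho\leq\|\cdot\|$, the upper limit equals $\lambda_1(\mu)$.

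Finally, the event that $\rho(L_n)\leq e^{-kn}$ for some $1\leq n\leq\log T_k$ depends on at most $\log T_k$ increments. By (b) and \eqref{tv}, its probability for the walk with law $\mu$ is at least $1-2^{1-k}$. Hence $\inf_n\frac1n\log\rho(L_n)=-\infty$ almost surely. Each term of this sequence is finite, because $L_n$ is invertible, so its lower limit is $-\infty$.
\end{proof}

\begin{remark}[Singular matrices]
Theorem \ref{strong} cannot be extended to singular matrices by reading $\|g^{-1}\|$ as the inverse of the smallest non-zero singular value. Indeed, let the $X_i$ be as in Theorem \ref{sharp}, and consider the $4\times4$ matrices
$$
\widetilde X_i=\begin{pmatrix}X_i&0\\(\mathrm{Id}-X_i^*X_i)^{1/2}&0\end{pmatrix}.
$$
Their singular values are $1,1,0,0$. The product $\widetilde X_n\cdots\widetilde X_1$ has norm $\|L_{n-1}\|$ and spectral radius $\rho(L_n)$. So the strong law can fail for i.i.d.\ partial isometries, although the weak law holds for them by Theorem \ref{weak}.
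\end{remark}

\end{document}
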